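# A short proof of entropic propagation of chaos for the Landau equation with Maxwellian molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Feng, Guo, Jabin and Wang proved that Fournier's particle system approximates the Landau equation for Maxwellian molecules, with normalized relative entropy at most $C(1+T^{5/2})/\sqrt N$ for large $N$. We give a short proof that uses only textbook facts about linear stochastic differential equations. Jensen's inequality replaces the Bernstein method and the maximum principle, and one Lyapunov function gives the law of large numbers. The proof works for every $N$ and lowers $T^{5/2}$ to $T^{3/2}$. A separate final section improves the rate to $1/N$.

## 1. The theorem

Let $d\ge2$, $\kappa=d-1$, $a(z)=|z|^2I-z\otimes z$ and $b(z)=\nabla\cdot a(z)=-\kappa z$. We consider nonnegative solutions of the Landau equation, with the conserved quantities normalized:

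$$
\partial_tf=\nabla\cdot\big[(a*f)\nabla f-(b*f)f\big],\qquad \int_{\mathbb R^d}(1,v,|v|^2)\,f_t\,dv=(1,0,d). \tag{1}
$$

For $V=(v^1,\dots,v^N)\in\mathbb R^{dN}$, write $\nabla_i=\nabla_{v^i}$ and

$$
m=\frac1N\sum_jv^j,\qquad A_i=\frac1N\sum_ja(v^i-v^j).
$$

The particle system has generator $L=\sum_i\big(A_i:\nabla_i^2-2\kappa(v^i-m)\cdot\nabla_i\big)$. Its Liouville equation is

$$
\partial_tF=L^*F=\sum_i\nabla_i\cdot\big[A_i\nabla_iF+\kappa(v^i-m)F\big],\qquad F_0=f_0^{\otimes N}. \tag{2}
$$

A *weak solution* is a weakly continuous family of probability measures that satisfies the equation against $C_c^\infty$ test functions. No entropy inequality is assumed. Set

$$
H_N(t)=\frac1N\int F_t\log\frac{F_t}{f_t^{\otimes N}}\,dV .
$$

**Theorem 1.** *Let $f\in C^1([0,T];C^2(\mathbb R^d))$ be a classical solution of (1) with*

$$
f_0\le C_0e^{-|v|^2/C_0},\qquad|\nabla\log f_0|\le C_0(1+|v|),\qquad|\nabla^2\log f_0|\le C_0(1+|v|^2). \tag{3}
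$$

*There is $C=C(d,C_0)$ such that, for every $N\ge1$, every weak solution of (2) and every $t\in[0,T]$,*

$$
H_N(t)\le C\,t\sqrt{\frac{1+t}N}.
$$

Since $t\sqrt{1+t}\le\sqrt2\,(1+T^{5/2})$, this contains the main theorem of [1] (Theorem 1.7 of the arXiv version), under the same hypotheses.

### Previous results

Wasserstein rates for this system are due to Fontbona, Guérin and Méléard [4] and to Fournier [5]. The entropy bound $C(1+T^{5/2})/\sqrt N$ is due to Carrillo, Feng, Guo, Jabin and Wang [1]. They use the relative entropy method [9, 10] to reduce it to two estimates, which occupy most of their paper.

1. **The bound $|\nabla^2f|/f\le C(1+t+|v|^2)$.** Its proof [1, §§3–4] uses a maximum principle for unbounded coefficients and two successive Bernstein arguments. It also quotes regularity theorems and a Gaussian lower bound.
2. **A law of large numbers for $A_i$.** Its proof [1, §5] treats mixed moments of up to four particles in about twenty separate statements. Fournier's estimate can replace it, but the constant is then exponential in $T$.

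The simplest treatment of these estimates that I know is by Feng, Liu and Wang [2], in work on Kac's system. They shorten the Bernstein computation using commutators [2, §2], but still need auxiliary functions, the maximum principle and the quoted lower bound. For the second estimate they sketch an argument based on a dual backward equation [2, §1.4].

### What is new

- The first estimate follows from two applications of Jensen's inequality (Lemma 3). The same lines prove the Gaussian lower bound, and both bounds are uniform in time. The Landau equation is never differentiated.
- The second follows from one differential inequality for a sum of three squares (Lemma 4). No expansion into mixed moments is needed.
- Theorem 1 has a smaller power of $T$ and no restriction on $N$. Theorem 5 improves the rate to $1/N$.

The reduction to two estimates, and the way the fourth moment is bounded, follow [1]. The formulas for $a*f$ and the covariance are Villani's [6]. The representation of $f$ by a random rotation and a conditionally Gaussian vector is due to Delarue, Menozzi and Nualart [3]. Bounding derivatives through $\log(\Lambda/f)$ goes back to Hamilton [7], and Jensen's inequality is used in this way for Gaussian mixtures in statistics [8]. Everything needed from these works is proved below.

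Throughout, $c$ and $C$ are positive constants depending only on $d$ and $C_0$. Matrices carry the Frobenius norm.

## 2. Both equations come from linear SDEs

**The initial datum.** At least half the mass of $f_0$ lies in $\{|v|^2\le2d\}$, so $f_0\ge c$ at some point of that ball. Integrate the bound on $\nabla\log f_0$ from that point. Together with the rest of (3), this gives

$$
ce^{-C|v|^2}\le f_0\le Ce^{-c|v|^2},\qquad|\nabla f_0|+|\nabla^2f_0|\le C(1+|v|^2)f_0. \tag{4}
$$

**The coefficients.** For a symmetric matrix $U$, put

$$
\tau(U)=(\operatorname{tr}U)I-U,\qquad\beta(U)=4\tau(U)-4\kappa U=4(\operatorname{tr}U)I-4dU .
$$

Let $\Theta_t=\int v\otimes v\,f_t\,dv$ and $K_t=\tau(\Theta_t)$. Then

$$
\bar a_t(v):=a*f_t(v)=a(v)+K_t,\qquad b*f_t(v)=-\kappa v .
$$

Test (1) against $v\otimes v$; finite energy allows the cutoff to be removed. This gives $\Theta_t'=\beta(\Theta_t)=4d(I-\Theta_t)$. So $\Theta_t$ is a convex combination of $\Theta_0$ and $I$, and $\Theta_0\ge cI$ by (4). Each eigenvalue of $K_t$ is a sum of $d-1$ eigenvalues of $\Theta_t$. Hence

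$$
cI\le K_t\le dI. \tag{5}
$$

**The SDEs.** Let $J_\ell$ run over the matrices $e_j\otimes e_k-e_k\otimes e_j$, $1\le j<k\le d$. Since $\sum_\ell J_\ell z\otimes J_\ell z=a(z)$ and $\sum_\ell J_\ell^2=-\kappa I$,

$$
\sum_\ell(J_\ell z\cdot\nabla)^2=a(z):\nabla^2-\kappa z\cdot\nabla .
$$

Let $W=\sqrt2\sum_\ell J_\ell w^\ell$, where the $w^\ell$ are independent real Brownian motions. Take an independent copy $W^{ij}$ of $W$ for each ordered pair $(i,j)$, and an independent Brownian motion $B$ in $\mathbb R^d$. Regard $K_t$ as given. By the last identity, (1) and (2) are the Fokker–Planck equations of the Stratonovich SDEs

$$
dX=-\kappa X\,dt+(\circ dW)X+\sqrt{2K_t}\,dB, \tag{6}
$$

$$
dV^i=-\kappa(V^i-m)\,dt+\frac1{\sqrt N}\sum_j(\circ dW^{ij})(V^i-V^j). \tag{7}
$$

We take $X_0\sim f_0$ and $V_0\sim f_0^{\otimes N}$, independent of the noises.

The coefficients are affine in space and smooth in time. We use the following textbook facts about such SDEs [11]. The solution at time $t$, started from $x$ at time $s$, is an invertible affine function $\Phi x+\zeta$ of $x$. The variables $\Phi,\Phi^{-1},\zeta$ are continuous in time and have all moments, locally uniformly in $s,t$. For $\varphi\in C_c^\infty$, the function $\psi(s,x)=\mathbb E\varphi(\Phi x+\zeta)$ solves the backward Kolmogorov equation.

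**Lemma 2.** *The law of $X_t$ is $f_t$. Every weak solution $F_t$ of (2) is the law of $V_t$, is a classical solution, and satisfies*

$$
0<F_t\le(C_0e^{d\kappa t})^N. \tag{8}
$$

*Proof.* If $\Phi x+\zeta\in\operatorname{supp}\varphi$, then $|x|\le|\Phi^{-1}|(C_\varphi+|\zeta|)$. The moment bounds therefore show that $\psi(s,\cdot)$ is a Schwartz function, uniformly in $s\in[0,t]$. So $\psi$ is an admissible test function, and any weak solution $\mu$ of the Fokker–Planck equation satisfies $\int\varphi\,d\mu_t=\int\psi(0,\cdot)\,d\mu_0$. This identifies both laws.

For (7) we have $V_t=\Phi_tV_0$. The noise fields are divergence free, and the drift has divergence $-d\kappa(N-1)$. Liouville's formula gives $\det\Phi_t=e^{-d\kappa(N-1)t}$, so

$$
F_t(V)=e^{d\kappa(N-1)t}\,\mathbb E\,F_0(\Phi_t^{-1}V).
$$

This proves (8). Since $F_0\in C_b^2$ by (4), it also shows that $F,\nabla F,\nabla^2F$ are continuous in $(t,V)$. The weak equation then holds classically. ∎

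## 3. The Hessian bound

**Lemma 3.** *For all $t\in[0,T]$ and $v\in\mathbb R^d$,*

$$
-\log f_t(v)\le C(1+|v|^2),\qquad|\nabla f_t(v)|+|\nabla^2f_t(v)|\le C(1+|v|^2)f_t(v).
$$

*Proof.* Let $dR=(\circ dW)R$ with $R_0=I$. Since $W$ is antisymmetric, $R_t$ is orthogonal. Variation of constants in (6) gives

$$
X_t=e^{-\kappa t}R_tX_0+Z_t,\qquad Z_t=R_t\int_0^te^{-\kappa(t-s)}R_s^{\mathsf T}\sqrt{2K_s}\,dB_s .
$$

Given $(W,X_0)$, the vector $Z_t$ is a centered Gaussian. By (5) and orthogonality, its covariance $\Sigma$ satisfies

$$
c(1-e^{-2\kappa t})I\le\Sigma\le CI.
$$

We write $f_t=\mathbb E\rho$, where $\rho$ is a conditional density of $X_t$ chosen as follows.

- If $t\le1$, condition on $(W,B)$. Then $\rho(v)=e^{d\kappa t}f_0\big(e^{\kappa t}R_t^{\mathsf T}(v-Y)\big)$, with $Y=Z_t$.
- If $t>1$, condition on $(W,X_0)$. Then $\rho$ is the Gaussian density with mean $Y=e^{-\kappa t}R_tX_0$ and covariance $cI\le\Sigma\le CI$.

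In both cases $\mathbb E|Y|^2\le C$, and $\rho$ satisfies (4), centered at $Y$, with deterministic constants:

$$
ce^{-C|v-Y|^2}\le\rho\le Ce^{-c|v-Y|^2},\qquad|\nabla\rho|+|\nabla^2\rho|\le C(1+|v-Y|^2)\rho .
$$

In particular, we may differentiate twice under the expectation. For a large constant $\Lambda=\Lambda(d,C_0)\ge1$, these bounds give

$$
\log\frac\Lambda\rho\le C(1+|v-Y|^2),\qquad|\nabla\rho|+|\nabla^2\rho|\le C\rho\log\frac\Lambda\rho .
$$

The function $\log(\Lambda/x)$ is convex and $x\log(\Lambda/x)$ is concave. Jensen's inequality therefore gives

$$
\log\frac\Lambda{f_t}\le\mathbb E\log\frac\Lambda\rho\le C(1+|v|^2),
$$

$$
|\nabla f_t|+|\nabla^2f_t|\le C\,\mathbb E\Big[\rho\log\frac\Lambda\rho\Big]\le Cf_t\log\frac\Lambda{f_t}.
$$

Together these prove the lemma. ∎

## 4. The law of large numbers

Define

$$
M_k=\frac1N\sum_i|v^i|^k,\qquad S=\frac1N\sum_i(v^i-m)\otimes(v^i-m),\qquad G_i=A_i-\bar a_t(v^i).
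$$

Note that $|m|^2+\operatorname{tr}S=M_2$ and $M_2^2\le M_4$. Inside expectations, functions of $V$ are evaluated at $V_t$.

Since $V_t$ has all moments, Itô's formula gives $\frac d{dt}\mathbb E\phi=\mathbb E(\partial_t+L)\phi$ for every polynomial $\phi$ with coefficients $C^1$ in time. We also use

$$
L(\phi^2)=2\phi L\phi+2\Gamma(\phi),\qquad\Gamma(\phi):=\sum_i\nabla_i\phi\cdot A_i\nabla_i\phi .
$$

**Lemma 4.** *We have $\mathbb EM_2=d$ at all times. For $t\le\min(T,N)$,*

$$
\mathbb EM_4\le C,\qquad\mathbb E\,\frac1N\sum_i|G_i|^2\le\frac{C(1+t)}N .
$$

*Proof.* **Moments.** We have $\operatorname{tr}A_i=\kappa(|v^i|^2-2v^i\cdot m+M_2)$ and $v\cdot a(v-w)v=|v|^2|w|^2-(v\cdot w)^2$. Hence

$$
\begin{aligned}
L|v^i|^2&=2\kappa(M_2-|v^i|^2),&\qquad\Gamma(|v^i|^2)&\le4|v^i|^2M_2,\\
LM_2&=0,&\Gamma(M_2)&\le4M_2^2/N .
\end{aligned} \tag{9}
$$

Thus $\mathbb EM_2=d$, and

$$
L(M_2^2)\le\frac8NM_2^2,\qquad LM_4\le-4\kappa M_4+(4\kappa+8)M_2^2 .
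$$

For $t\le N$, Gronwall's lemma gives first $\mathbb EM_2^2\le C$ and then $\mathbb EM_4\le C$.

**The Lyapunov function.** Put

$$
D=|m|^2+(M_2-d)^2+|S-\Theta_t|^2 .
$$

Since $A_i=a(v^i-m)+\tau(S)$,

$$
G_i=\tau\big(S-\Theta_t+m\otimes m-v^i\otimes m-m\otimes v^i\big). \tag{10}
$$

Also $|m|^2=(M_2-d)-\operatorname{tr}(S-\Theta_t)\le C\sqrt D$, so $M_2|m|^2=d|m|^2+(M_2-d)|m|^2\le CD$. Therefore

$$
\frac1N\sum_i|G_i|^2\le C\big(|S-\Theta_t|^2+M_2|m|^2\big)\le CD .
$$

**Its evolution.** We have $Lm=0$ and $LM_2=0$. For a fixed symmetric matrix $U$,

$$
\nabla_i(U:S)=\frac2NU(v^i-m),\qquad\nabla_i^2(U:S)=\frac2N\Big(1-\frac1N\Big)U .
$$

Since $\frac1N\sum_iA_i=2\tau(S)$, this gives $LS=\beta(S)-\frac4N\tau(S)$. Subtracting $\Theta_t'=\beta(\Theta_t)$,

$$
(\partial_t+L)(S-\Theta_t)=\beta(S-\Theta_t)-\frac4N\tau(S).
$$

The first term is dissipative, because $U:\beta(U)=4\big((\operatorname{tr}U)^2-d|U|^2\big)\le0$. The second contributes at most $C(1+M_2^2)/N$ to $(\partial_t+L)D$.

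Let $\omega_i=1+|v^i|^2+M_2$, so that $|A_i|\le C\omega_i$. Every scalar entry $\phi$ of $m$, $M_2-d$ or $S-\Theta_t$ satisfies $|\nabla_i\phi|^2\le C\omega_i/N^2$. Consequently

$$
\Gamma(\phi)\le\frac{C(1+M_4)}N,\qquad\text{and hence}\qquad(\partial_t+L)D\le\frac{C(1+M_4)}N. \tag{11}
$$

At time zero, $m$, $M_2-d$ and $S+m\otimes m-\Theta_0$ are averages of $N$ independent centered variables with bounded variance. Also $\mathbb E|m|^4\le C/N^2$ at that time. So $\mathbb ED\le C/N$ initially, and (11) gives $\mathbb ED\le C(1+t)/N$ for $t\le N$. ∎

## 5. Proof of Theorem 1

Write $g=f_t^{\otimes N}$, $u=F/g$, $h=F\log u$ and $p_i=\nabla_i\log u$. By (8), Lemma 3 and the inequality $u\log u\ge-1$,

$$
-g\le h\le CN(1+t+M_2)F .
$$

Hence $h$ is bounded in $L^1(\mathbb R^{dN})$ on $[0,T]$, and

$$
H_N(t)\le C(1+t). \tag{12}
$$

This already proves the theorem when $t\ge N$. Assume from now on that $t\le N$.

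In nondivergence form, $L^*=\sum_iA_i:\nabla_i^2+d\kappa(N-1)$ and $\partial_tf=\bar a_t:\nabla^2f+d\kappa f$. So

$$
(L^*-\partial_t)g=g\Big[\sum_iG_i:\frac{\nabla^2f_t}{f_t}(v^i)-d\kappa\Big].
$$

We have $h=(1+\log u)F-ug$, and the chain rule gives

$$
\begin{aligned}
\partial_th&=(1+\log u)\,\partial_tF-u\,\partial_tg,\\
\nabla_i^2h&=(1+\log u)\,\nabla_i^2F-u\,\nabla_i^2g+F\,p_i\otimes p_i .
\end{aligned}
$$

Since $\partial_tF=L^*F$, it follows that

$$
(\partial_t-L^*)h=u\,(L^*-\partial_t)g-F\sum_ip_i\cdot A_ip_i. \tag{13}
$$

By Lemma 3 and $A_i\ge0$, the right side is at most $CF\sum_i|G_i|(1+|v^i|^2)$.

Integrate this inequality over $[0,t]\times\mathbb R^{dN}$ against $\chi_n(V)=\chi(V/n)$, where $\chi\in C_c^\infty$ is nonnegative and equals $1$ on the unit ball. The diffusion coefficients of $L$ are quadratic and its drift is linear. So $L\chi_n$ is bounded uniformly in $n$, and it vanishes for $|V|\le n$. Thus $\iint h\,L\chi_n\to0$ by dominated convergence. Since $h=0$ at time zero, we obtain

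$$
H_N(t)\le C\int_0^t\mathbb E\,\frac1N\sum_i|G_i|\,(1+|V_s^i|^2)\,ds .
$$

The Cauchy–Schwarz inequality and Lemma 4 now give

$$
H_N(t)\le C\int_0^t\Big(\mathbb E\,\frac1N\sum_i|G_i|^2\Big)^{1/2}(1+\mathbb EM_4)^{1/2}\,ds\le C\,t\sqrt{\frac{1+t}N}.
$$

This completes the proof of Theorem 1. ∎

## 6. Complement: the rate $1/N$

This section is not needed for Theorem 1. It improves the rate by keeping the last term of (13). The matrix $A_i$ can be singular, so we complete the square using $\bar a_t^{-1}$ in place of $A_i^{-1}$. The resulting error is quadratic in the fluctuations.

**Theorem 5.** *Under the hypotheses of Theorem 1, for all $N\ge1$ and $t\in[0,T]$,*

$$
H_N(t)\le\frac{C\,t(1+t)}N.
$$

*Proof.* By (12), we may assume $t\le N$.

**Higher moments.** For an integer $k\ge2$, we have $L(\phi^k)=k\phi^{k-1}L\phi+k(k-1)\phi^{k-2}\Gamma(\phi)$. With (9) and Young's inequality, this gives

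$$
L(M_2^k)\le\frac{4k(k-1)}NM_2^k,\qquad LM_{2k}\le-M_{2k}+C_kM_2^k .
$$

Hence $\mathbb EM_{2k}\le C_k$.

The function $D$ is the sum of the squares of the entries $\phi$ in (11), so $\Gamma(D)\le4D\sum_\phi\Gamma(\phi)$. Thus (11) gives $(\partial_t+L)(D^2)\le CD(1+M_4)/N$. Since $M_4^2\le M_8$,

$$
\frac d{dt}\mathbb ED^2\le\frac CN(\mathbb ED^2)^{1/2}.
$$

At time zero, the fourth and eighth moment bounds for averages of independent centered variables give $\mathbb ED^2\le C/N^2$. Setting $\varepsilon=\sqrt D+1/N$, we conclude that

$$
(\mathbb E\varepsilon^4)^{1/2}\le C(1+t)/N. \tag{14}
$$

**Completing the square.** Put

$$
\sigma_i=\nabla\log f_t(v^i),\qquad\xi_i=\bar a_t(v^i)^{-1}(G_i\sigma_i-\kappa m).
$$

The divergence forms (1) and (2) give

$$
(L^*-\partial_t)g=\sum_i\nabla_i\cdot\big[g(G_i\sigma_i-\kappa m)\big]=\sum_i\nabla_i\cdot\big[g(A_i\xi_i-G_i\xi_i)\big].
$$

Insert this in (13), and use

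$$
u\,\nabla_i\cdot(gA_i\xi_i)=\nabla_i\cdot(FA_i\xi_i)-F\,p_i\cdot A_i\xi_i,\qquad-p_i\cdot A_i(p_i+\xi_i)\le\tfrac14\,\xi_i\cdot A_i\xi_i .
$$

The result is

$$
(\partial_t-L^*)h\le\sum_i\big[\nabla_i\cdot(FA_i\xi_i)+Fr_i\big], \tag{15}
$$

where

$$
r_i=\tfrac14\,\xi_i\cdot A_i\xi_i-\nabla_i\cdot(G_i\xi_i)-\sigma_i\cdot G_i\xi_i .
$$

**The remainder.** We have $|\nabla_im|\le C/N$ and $|\nabla_iS|\le C|v^i-m|/N$. So (10) gives

$$
|G_i|+|\nabla_iG_i|\le C\varepsilon\omega_i .
$$

Lemma 3 gives $|\sigma_i|\le C\omega_i$ and $|\nabla_i\sigma_i|\le C\omega_i^2$. By (5), $|\bar a_t(v^i)^{-1}|\le C$ and $|\nabla_i(\bar a_t(v^i)^{-1})|\le C\omega_i$. Therefore

$$
|\xi_i|\le C\varepsilon\omega_i^2,\qquad|\nabla_i\xi_i|\le C\varepsilon\omega_i^3,\qquad|r_i|\le C\varepsilon^2\omega_i^5 .
$$

Integrate (15) against $\chi_n$, as in Section 5. The divergence terms vanish in the limit, because $FA_i\xi_i$ is integrable. By Cauchy–Schwarz and (14),

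$$
H_N(t)\le C\int_0^t(\mathbb E\varepsilon^4)^{1/2}(1+\mathbb EM_{20})^{1/2}\,ds\le\frac{C\,t(1+t)}N. \qquad ∎
$$
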